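\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{Stability of pushed and non-monotone wavefronts for arbitrary delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We consider the diffusive Mackey-Glass type equation with a unimodal birth function $g$ which has its maximum at $\theta$ and maps $[\theta,g(\theta)]$ into itself. We prove that if $g'>-g'(0)$ on this interval then, whatever the delay, no semi-wavefront has an unstable eigenvalue. Apart from one borderline case at the linear speed, all semi-wavefronts are also nonlinearly asymptotically stable. No upper bound is imposed on $g'$, so the result covers the weak Allee effect and pushed fronts, monotone or not. The slope bound cannot be enlarged by any constant factor: for each $\delta>0$ we construct an equation with $g'\geq-1-\delta$ whose monotone pushed front has an unstable eigenvalue. In place of the comparison principle we use an interpolation inequality for the Evans function.
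\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

We study the stability of traveling waves in the population model
\begin{equation}\label{pde}
u_t(t,x)=\Delta u(t,x)-u(t,x)+g(u(t-h,x)),\qquad u\geq0,\ x\in\R^m,\ h>0.
\end{equation}
The birth function is assumed to be unimodal and monostable:
\begin{description}
\item[{\rm\bf(UM)}] $g:\R_+\to\R_+$ has a locally Lipschitz derivative, increases strictly on $[0,\theta]$ and decreases strictly on $[\theta,+\infty)$. Moreover, $g(0)=0$, $g'(0)>1$, and $g$ has exactly one positive fixed point $\kappa$, with $\kappa>\theta$.
\end{description}
A \emph{semi-wavefront} is a bounded positive solution $u=\phi(x_1+ct)$, $c>0$, such that $\phi(-\infty)=0<\liminf_{z\to+\infty}\phi(z)$. It is a \emph{wavefront} if $\phi(+\infty)=\kappa$. Throughout, $\tau=ch$, so that the profile solves
\begin{equation}\label{prof}
\phi''(z)-c\phi'(z)-\phi(z)+g(\phi(z-\tau))=0,\qquad z\in\R.
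\end{equation}
Profiles can be monotone or oscillating \cite{TTT}, and Ivanov, Gomez and Trofimchuk \cite{IGT} showed that they can be neither. These authors also listed stability among the questions which were open for a general unimodal $g$. This is the question we address.

Set
$$
\Lambda(\mu)=(1+c\mu-\mu^2)e^{\mu\tau}.
$$
There is $c_\#>0$ such that the characteristic equation $\Lambda(\mu)=g'(0)$ has positive roots $\mu_2\leq\mu_1$ exactly when $c\geq c_\#$. They coincide only for $c=c_\#$. The leading edge of a profile is described by the following known result.

\begin{proposition}\label{as} {\rm\cite[Proposition 1]{HKNT}, see also \cite[Proposition 1]{TPT}.}
Assume {\rm\bf(UM)} and let $\phi$ be a semi-wavefront. Then $c\geq c_\#$, and there are $j\in\{1,2\}$ and $A>0$ such that, as $z\to-\infty$, we have $\phi'/\phi\to\mu_j$ and either $\phi\sim Ae^{\mu_jz}$, or $c=c_\#$ and $\phi\sim A|z|e^{\mu_jz}$.
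\end{proposition}
If $\phi\sim Ae^{\mu_1z}$, we call the wave \emph{pushed} when $c>c_\#$ and \emph{borderline} when $c=c_\#$.

The stability theory of delayed fronts began with Schaaf \cite{Sch} and has developed along two lines. If $g$ is increasing, the comparison principle holds and the theory is essentially complete \cite{MOZ,ST16}, pushed fronts included \cite{ST15,WNH}. If $g$ is not monotone, the perturbation is estimated after replacing $g'$ by a bound for $|g'|$. This works for $|g'|\leq g'(0)$ \cite{CMYZ,LLLM,ST16} and, more generally, for $|g'|\leq\max\Lambda$ \cite{Sol,ST22}, where it even gives global results. It cannot work for a pushed front, whose translates are perturbations that do not decay. Pushed fronts for unimodal $g$ were studied in \cite{HKNT}, where an explicitly solvable model shows that they can oscillate. To our knowledge, their stability has remained open, as has that of the other slow waves in unimodal models with a weak Allee effect.

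We show that no restriction on the increasing branch of $g$ is needed. Our assumptions concern only the decreasing branch:
\begin{description}
\item[{\rm\bf(I)}] $g(g(\theta))\geq\theta$, that is, the interval $[\theta,g(\theta)]$ is invariant under $g$.
\item[{\rm\bf(S)}] $L:=\max_{[\theta,g(\theta)]}|g'|<\max_{\mu>0}\Lambda(\mu)$.
\end{description}
Condition {\bf(I)} is familiar from the theory of (\ref{pde}) without diffusion \cite{RW}. Condition {\bf(S)} holds \emph{for every delay and every admissible speed} if $g'>-g'(0)$ on $[\theta,g(\theta)]$. When $c>c_\#$, the inequality $g'\geq-g'(0)$ is enough. For convergence behind the front we also use
\begin{description}
\item[{\rm\bf(GA)}] all orbits of the map $g:[\theta,g(\theta)]\to[\theta,g(\theta)]$ converge to $\kappa$.
\end{description}
The single inequality $g'>-1$ implies all three conditions.

Following \cite{Sat}, we measure perturbations with an exponential weight. Under {\bf(S)} we fix any $\mu$ such that
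$$
\Lambda(\mu)>L,\qquad \mu\in(\mu_2,\mu_1)\ \mbox{ if }c>c_\#,\qquad \mu=\mu_1\ \mbox{ if }c=c_\#.
$$
Let $X$ be the space of bounded uniformly continuous functions on $[-h,0]\times\R$, with the supremum norm. We normalize $\phi(0)=\theta$; by Lemma \ref{shape} below, this determines the translate.

\begin{thm}\label{main}
Assume {\rm\bf(UM)}, {\rm\bf(I)}, $m=1$, and let $\phi$ be a semi-wavefront satisfying {\rm\bf(S)}. There are $\eps_0,C,\gamma>0$ with the following property. Let $u$ solve (\ref{pde}), put $U(t,z)=u(t,z-ct)$, and suppose that for $t\in[-h,0]$
$$
0\leq U\leq g(\theta),\quad U\geq\theta\ \mbox{ if }z\geq1,\quad V_0:=e^{-\mu z}(U-\phi)\in X,\quad \eps:=\|V_0\|\leq\eps_0.
$$

a) \ If $c>c_\#$, there is a number $a$ with $|a|\leq C\eps$, equal to zero unless $\phi$ is pushed, such that
$$
|U(t,z)-\phi(z+a)|\leq C\eps e^{\mu z-\gamma t},\qquad t\geq0,\ z\in\R.
$$

b) \ If $c=c_\#$ and $\phi$ is not borderline, then $|U(t,z)-\phi(z)|\leq C\eps e^{\mu z}$ for all $t\geq0$, $z\in\R$. If also $V_0\to0$ as $z\to-\infty$, then $U(t,\cdot)\to\phi$ uniformly on each half-line $(-\infty,z_0]$.

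c) \ If {\rm\bf(GA)} holds, then $\phi$ is a wavefront and the convergence in a), b) is uniform on $\R$.
\end{thm}
The perturbation need not be small far behind the front, and in the pushed case the initial function may vanish on a half-line. Parts a) and b) allow profiles with undamped oscillations.

The core of the proof is a spectral result, valid in every dimension and also for borderline waves. Perturbations $e^{\lambda t}w(z)$ with transversal wave number $\omega\in\R$ satisfy
\begin{equation}\label{eig}
w''(z)-cw'(z)-(1+\lambda+\omega^2)w(z)+e^{-\lambda h}g'(\phi(z-\tau))w(z-\tau)=0.
\end{equation}

\begin{thm}\label{spec}
Assume {\rm\bf(UM)}, {\rm\bf(I)}, {\rm\bf(S)}. If $\Re\lambda\geq0$ and (\ref{eig}) has a solution $w\not\equiv0$ with $e^{-\mu z}w$ bounded on $\R$, then $\lambda=\omega=0$, the wave is pushed or borderline, and $w$ is a multiple of $\phi'$. For a pushed wave, the eigenvalue $0$ is algebraically simple.
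\end{thm}

One might expect that a slope bound is superfluous when the front is monotone and $\kappa$ is strongly attracting. This is false.

\begin{thm}\label{inst}
For each $\delta>0$ there are $h>0$ and a $C^\infty$ function $g$ satisfying {\rm\bf(UM)}, {\rm\bf(I)}, {\rm\bf(GA)}, $g'\geq-1-\delta$ and $|g'(\kappa)|<1/3$, such that (\ref{pde}) has a strictly increasing pushed wavefront which is spectrally unstable. Namely, (\ref{eig}) has a solution $w\not\equiv0$ with $\Re\lambda>0$, $\omega=0$, which is $O(e^{\mu_1z})$ at $-\infty$ and decays exponentially at $+\infty$.
\end{thm}
Since $1<g'(0)\leq\max\Lambda$, none of the sufficient conditions $L<1$, $L<g'(0)$, $L<\max\Lambda$ remains sufficient when its right-hand side is multiplied by a constant greater than $1$.

Here is the idea. Under {\bf(I)} the coefficient $g'(\phi)$ changes sign exactly once. We regard $r=e^{-\lambda h}$ as a free parameter in the unit disk. We then prove that the real part of a suitably normalized Evans function is at least a convex combination of two of its real values, those at $r=1$ and $r=-1$. The first value is non-negative because $\phi'$ solves the variational equation. The second corresponds to perturbations of period $2h$ and is positive by {\bf(S)}. Without the shift $\tau$, the absence of unstable eigenvalues would follow from the usual numerical range argument for self-adjoint operators. With the shift there is no such symmetry, and we use a Riccati form of Kato's inequality instead.

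The inequality is proved in Section \ref{S2}, and the three theorems in Sections \ref{S3}--\ref{S5}.

\section{An interpolation inequality}\label{S2}

Let $k_0=\sqrt{1+c^2/4}$. In this section $r,k$ are complex numbers such that
$$
|r|\leq1,\qquad \Re k>0,\qquad \Re k^2\geq k_0^2.
$$
Then $\Re k\geq k_0$, with equality only for $k=k_0$. Define $\alpha\in[0,1]$ by
\begin{equation}\label{alpha}
\Re(re^{-k\tau})=(2\alpha-1)e^{-k_0\tau}.
\end{equation}
Note that $\alpha=1$ only if $(r,k)=(1,k_0)$.

Let $q\geq0$ be continuous on $(-\infty,0]$ and vanish near $-\infty$. The \emph{Jost solution} of
\begin{equation}\label{jost}
y''(z)-k^2y(z)+rq(z-\tau)y(z-\tau)=0,\qquad z\leq\tau,
\end{equation}
is the solution equal to $e^{kz}$ near $-\infty$. It satisfies
\begin{equation}\label{int}
y'(v)-ky(v)=-r\int_{-\infty}^{v-\tau}e^{-k(v-\sigma-\tau)}q(\sigma)y(\sigma)\,d\sigma,\qquad v\leq\tau.
\end{equation}
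We write $y_\pm$ for the Jost solutions with $(r,k)=(\pm1,k_0)$. By (\ref{int}), $y_-'\geq k_0y_->0$ on $(-\infty,\tau]$, and $y_+'\leq k_0y_+$ as long as $y_+$ is positive. Positivity of $y_+$ is checked by a Sturm comparison.

\begin{lemma}\label{sturm}
Let $z_0\leq\tau$. Suppose that $\psi>0$ and $\psi''-k_0^2\psi+q(z-\tau)\psi(z-\tau)\leq0$ on $(-\infty,z_0]$, and that $\psi'<k_0\psi$ near $-\infty$. Then, on $(-\infty,z_0]$, $y_+$ is positive and $y_+'\psi-y_+\psi'$ is positive and non-decreasing.
\end{lemma}
\begin{proof}
The Wronskian is positive near $-\infty$. As long as it stays positive, $y_+/\psi$ is positive and increasing, and therefore
$$
(y_+'\psi-y_+\psi')'\geq q(z-\tau)\left[y_+(z)\psi(z-\tau)-y_+(z-\tau)\psi(z)\right]\geq0.
$$
Hence it never vanishes. \hfill$\square$
\end{proof}

\begin{lemma}\label{kato}
If $y_+>0$ on $(-\infty,0]$, then $y$ has no zeros there, and for $z\leq0$
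\begin{align}
\Re\frac{y'(z)}{y(z)}&\geq\alpha\frac{y_+'(z)}{y_+(z)}+(1-\alpha)\frac{y_-'(z)}{y_-(z)},\label{ka}\\
\left|\frac{y(s)}{y(z)}\right|&\leq\left(\frac{y_+(s)}{y_+(z)}\right)^{\alpha}\left(\frac{y_-(s)}{y_-(z)}\right)^{1-\alpha},\qquad s\leq z.\label{kb}
\end{align}
Moreover, for $z-\tau\leq s\leq z\leq0$,
\begin{equation}\label{kc}
\Re\left(re^{-k(s+\tau-z)}\frac{y(s)}{y(z)}\right)\leq e^{-k_0(s+\tau-z)}\left(\alpha\frac{y_+(s)}{y_+(z)}-(1-\alpha)\frac{y_-(s)}{y_-(z)}\right).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $y\neq0$ and (\ref{ka}) holds to the left of some $z\leq0$. Then $|y|/(y_+^\alpha y_-^{1-\alpha})$ is non-decreasing there, so $y(z)\neq0$ and (\ref{kb}) holds at $z$.

We claim that (\ref{kc}) holds at $z$ as well. Multiplying (\ref{int}) by $e^{-kv}$ and integrating over $[s,z]$, we get
\begin{equation}\label{two}
re^{-k(s+\tau-z)}\frac{y(s)}{y(z)}=re^{-k\tau}+r^2\int_s^z\!\int_{-\infty}^{v-\tau}e^{-k(2v-\sigma-z)}q(\sigma)\frac{y(\sigma)}{y(z)}\,d\sigma\,dv.
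\end{equation}
Let $I$ be the last term, and $I_\pm\geq0$ its values at $(\pm1,k_0)$. On the domain of integration, $2v-\sigma-z\geq v+\tau-z\geq0$. Hence (\ref{kb}) and the inequality between geometric and arithmetic means give $|I|\leq\alpha I_++(1-\alpha)I_-$. By (\ref{alpha}), the real part of (\ref{two}) is then at most
$$
\alpha(e^{-k_0\tau}+I_+)+(1-\alpha)(-e^{-k_0\tau}+I_-).
$$
By (\ref{two}) for $(\pm1,k_0)$, this is the right-hand side of (\ref{kc}).

Now assume $\Re k^2>k_0^2$. Put $\rho=y'/y$, $\rho_\pm=y_\pm'/y_\pm$ and $E=\Re\rho-\alpha\rho_+-(1-\alpha)\rho_-$. Near $-\infty$ we have $E=\Re k-k_0>0$, and $y$ cannot vanish before $E$ does. Suppose that $E$ has a first zero $z\leq0$. At this point
$$
\Re(\rho^2)\leq(\Re\rho)^2=(\alpha\rho_++(1-\alpha)\rho_-)^2\leq\alpha\rho_+^2+(1-\alpha)\rho_-^2.
$$
We insert this inequality, and (\ref{kc}) with $s=z-\tau$, into the Riccati equation
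$$
\rho'=k^2-\rho^2-q(z-\tau)\,r\,y(z-\tau)/y(z)
$$
and its analogues for $\rho_\pm$. The result is $E'(z)\geq\Re k^2-k_0^2>0$, which is impossible at a first zero. Thus $E>0$ on $(-\infty,0]$ and all assertions follow.

If $\Re k^2=k_0^2$, replace $k^2$ by $k^2+\eps$ and let $\eps\downarrow0$. The limit has no zeros because of (\ref{kb}). \hfill$\square$
\end{proof}

The part of the front where $g'\leq0$ will be described by the adjoint equation, reflected to the left half-line. Accordingly, let $\tilde q\geq0$ be a second function of the same class as $q$, and let $\tilde y$ be the Jost solution of
\begin{equation}\label{adj}
\tilde y''(z)-k^2\tilde y(z)-r\tilde q(z-\tau)\tilde y(z-\tau)=0,\qquad z\leq\tau.
\end{equation}
Again $\tilde y_\pm$ correspond to $(r,k)=(\pm1,k_0)$. Thus $\tilde y_+$ is automatically positive, and Lemma \ref{sturm} applies to $\tilde y_-$. We use the standard bilinear form of delay equations \cite[Chapter 7]{HVL}, which here reads
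$$
\B[y,\tilde y]=y'(0)\tilde y(\tau)+y(0)\tilde y'(\tau)-r\int_{-\tau}^0q(s)y(s)\tilde y(-s)\,ds.
$$

\begin{proposition}\label{key}
Suppose that $y_+$ and $\tilde y_-$ are positive on $(-\infty,0]$. Rescale all Jost solutions so that they equal $1$ at $z=0$, and put $D(r,k)=e^{-k\tau}\B[y,\tilde y]$, $D_\pm=D(\pm1,k_0)$. Then
\begin{equation}\label{ineq}
\Re D(r,k)\geq\alpha D_++(1-\alpha)D_-.
\end{equation}
\end{proposition}
\begin{proof}
Lemma \ref{kato} applies to $\tilde y$ with $-r$ and $1-\alpha$ in place of $r$ and $\alpha$. With our labeling, this says that $\tilde y,\tilde y_\pm$ satisfy (\ref{ka}), (\ref{kb}) and the reverse of (\ref{kc}). In particular, the rescaling is possible. Integration of (\ref{adj}) gives
\begin{align*}
e^{-kt}\tilde y(t)&=1+r\int_0^t\!\int_{-\infty}^{v-\tau}e^{-k(2v-\sigma-\tau)}\tilde q(\sigma)\tilde y(\sigma)\,d\sigma\,dv,\qquad0\leq t\leq\tau,\\
e^{-k\tau}(\tilde y'+k\tilde y)(\tau)&=k+\tilde y'(0)+r\int_{-\tau}^0e^{-k(\sigma+\tau)}\tilde q(\sigma)\tilde y(\sigma)\,d\sigma.
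\end{align*}
Write the first two terms of $\B$ as $(\tilde y'+k\tilde y)(\tau)+(y'(0)-k)\tilde y(\tau)$. Using the last two formulas, and (\ref{int}) with $v=0$, we obtain
\begin{align*}
D={}&y'(0)+\tilde y'(0)-r\int_{-\tau}^0e^{-k(s+\tau)}q(s)y(s)\,ds+r\int_{-\tau}^0e^{-k(s+\tau)}\tilde q(s)\tilde y(s)\,ds\\
&-r^2\int_0^\tau\!\int_{-\infty}^{-v}\!\int_{-\infty}^{v-\tau}e^{-k(2v-\sigma-\tau+|s+\tau|)}q(s)\tilde q(\sigma)\,y(s)\tilde y(\sigma)\,d\sigma\,ds\,dv.
\end{align*}
Each of these five terms satisfies (\ref{ineq}) separately. For the first two this is (\ref{ka}). For the next two it is (\ref{kc}) and its reverse, at $z=0$. In the last term $2v-\sigma-\tau\geq v\geq0$, and (\ref{kb}) yields
$$
|y(s)\tilde y(\sigma)|\leq(y_+(s)\tilde y_+(\sigma))^\alpha(y_-(s)\tilde y_-(\sigma))^{1-\alpha}\leq\alpha y_+(s)\tilde y_+(\sigma)+(1-\alpha)y_-(s)\tilde y_-(\sigma).
$$
Since $r^2=1$ at both $r=\pm1$, the required bound follows. \hfill$\square$
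\end{proof}

\section{Proof of Theorem \ref{spec}}\label{S3}

We first check that $g'(\phi)$ changes sign only once. The monotonicity of the leading edge goes back to \cite{TTT}.

\begin{lemma}\label{shape}
Assume {\rm\bf(UM)} and {\rm\bf(I)}. After a translation, $\phi(0)=\theta$, $\phi'>0$ on $(-\infty,0]$, and $\theta<\phi<g(\theta)$ on $(0,+\infty)$.
\end{lemma}
\begin{proof}
A bounded solution of (\ref{prof}) is the convolution of $g(\phi(\cdot-\tau))$ with a positive kernel of mass $1$. Hence $\phi<g(\theta)$, and $\phi',\phi''$ are bounded. Next, there is no point $z_0$ such that
\begin{equation}\label{no}
\phi(z_0)\leq\theta,\quad\phi'(z_0)\leq0,\quad g(\phi(s))>\phi(z_0)\ \mbox{ for }s\in(z_0-\tau,z_0].
\end{equation}
Indeed, $v=\phi-\phi(z_0)$ would satisfy $v''-cv'-v<0$ on $(z_0,z_0+\tau]$, so that $\phi'<0$ there. Afterwards, as long as $\phi$ decreases, $g(\phi(z-\tau))>\phi(z-\tau)>\phi(z)$, and so $\phi''<c\phi'<0$. Thus $\phi$ would become negative.

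By Proposition \ref{as}, $\phi'>0$ near $-\infty$. If $\phi'$ has no zeros, then $\phi$ increases to $\kappa$ and we are done. Otherwise let $z_1$ be its first zero. Then $g(\phi(z_1-\tau))\geq\phi(z_1)$, and $\phi(z_1)\leq\theta$ would give (\ref{no}) at $z_1$. So we can arrange that $\phi(0)=\theta$ and $z_1>0$.

Suppose that $\phi$ first returns to $\theta$ at $z_2>z_1$. For $s\in[0,z_2]$ we have $g(\phi(s))>g(g(\theta))\geq\theta$. For $z_1-\tau<s<0$ we have $g(\phi(s))>g(\phi(z_1-\tau))>\theta$. Hence (\ref{no}) holds at $z_2$, a contradiction. \hfill$\square$
\end{proof}

In this section and the next, $\delta\in(0,\mu/3)$ is so small that $\Lambda(\mu+\delta)>L$ and, if $c>c_\#$, also $\Lambda(\mu-\delta)>g'(0)$. Put
$$
d=1+c\mu-\mu^2,\qquad\A=\partial_z^2+(2\mu-c)\partial_z-d,\qquad b(z)=e^{-\mu\tau}g'(\phi(z-\tau)).
$$
For $V=e^{-\mu z}w$, equation (\ref{eig}) is the case $F=0$ of
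\begin{equation}\label{eigV}
\A V-(\lambda+\omega^2)V+e^{-\lambda h}b(z)V(z-\tau)=F.
\end{equation}
For a large $R>\tau+1$, the following functions are positive and satisfy $\A\eta+b\,\eta(\cdot-\tau)<0$ on $(-\infty,-R]$:
$$
\eta_1=1,\ \ \eta_2=e^{-\delta z}\ \ \mbox{if }c>c_\#;\qquad\eta_1=1-e^{\delta z},\ \ \eta_2=-z-e^{\delta z}\ \ \mbox{if }c=c_\#.
$$
In the first case this follows from the choice of $\mu$ and $\delta$. In the second case $b=d+O(|z|e^{\mu z})$, and the operator $\eta\mapsto\A\eta+d\,\eta(\cdot-\tau)$ annihilates $1$ and $z$ and multiplies $e^{\delta z}$ by a positive number.

\begin{lemma}\label{left}
Let $\Re\lambda\geq0$, and let $V$ be a bounded solution of (\ref{eigV}) on $(-\infty,0]$ with $V(-R)=0$. If $F=0$, then $V=0$. If $c>c_\#$, then $|V|+|V'|\leq C\sup|F|$, with $C$ uniform for bounded $\lambda,\omega$.
\end{lemma}
\begin{proof}
At points $z<-R$ where $V\neq0$ we have $\A|V|+b|V(\cdot-\tau)|\geq-|F|$. If $F=0$, then $|V|/\eta_2$, which tends to $0$ at $-\infty$, cannot have a positive maximum on $(-\infty,-R]$. So $V=0$ there. If $c>c_\#$, the same argument for $(|V|-C\sup|F|)/\eta_2$, with $C^{-1}=\inf_{z\leq-R}(d-b)>0$, gives $|V|\leq C\sup|F|$ there. The equation then bounds $V'$. Both conclusions extend to $[-R,0]$ by forward integration. \hfill$\square$
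\end{proof}

\noindent{\bf Proof of Theorem \ref{spec}.} Put
$$
\nu=\mu-c/2,\quad r=e^{-\lambda h},\quad k^2=k_0^2+\lambda+\omega^2,\quad q(s)=e^{-c\tau/2}g'(\phi(s)),\quad\tilde q(s)=-q(-s).
$$
Then $r,k$ are as in Section \ref{S2}, and $Y=e^{-cz/2}w=e^{\nu z}V$ solves (\ref{jost}) on the whole line. By Lemma \ref{shape}, $q\geq0$ and $0\leq\tilde q\leq Le^{-c\tau/2}$ on $(-\infty,0]$.

\emph{Step 1. Removal of the truncation.} Multiply $q,\tilde q$ by continuous compactly supported cutoffs with values in $[0,1]$, equal to $1$ on $[-n,0]$. Denote the corresponding Jost solutions by $y^n,\tilde y^n$. We use Lemma \ref{sturm} three times.

First, $\psi=e^{-cz/2}\phi'/\phi'(0)$ solves (\ref{jost}) with $(r,k)=(1,k_0)$ and is positive on $(-\infty,0]$. By Proposition \ref{as} and (\ref{prof}), $\psi'/\psi\to\mu_j-c/2<k_0$ at $-\infty$. Hence $y^n_+>0$ on $(-\infty,0]$. Second, $e^{\nu z}\eta_1$ is an admissible comparison function for $y^n_+$ on $(-\infty,-R]$. Third, the inequality $\Lambda(\mu+\delta)>L$ says that
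$$
k_0^2-(\nu+\delta)^2>Le^{-c\tau/2}e^{-(\nu+\delta)\tau}.
$$
Thus $|\nu+\delta|<k_0$, and comparison with $e^{(\nu+\delta)z}$ gives $(\tilde y^n_-)'\geq(\nu+\delta)\tilde y^n_-$ and $\tilde y^n_->0$ on $(-\infty,\tau]$.

So Proposition \ref{key} applies. After the rescaling, $y^n_-\leq e^{k_0z}\leq y^n_+\leq\psi$ and $\tilde y^n_+\leq e^{k_0z}\leq\tilde y^n_-$ for $z\leq0$. Together with (\ref{kb}), the three comparisons yield
\begin{equation}\label{bd}
|y^n|\leq y^n_+\leq Ce^{\nu z},\qquad|\tilde y^n|\leq\tilde y^n_-\leq e^{(\nu+\delta)z},\qquad z\leq0,
\end{equation}
with $C$ independent of $n,r,k$. Choose a subsequence along which $y^n_\pm,\tilde y^n_\pm$ converge in $C^1_{loc}(-\infty,\tau]$. For given $(r,k)$, choose a further subsequence along which $y^n,\tilde y^n$ converge. The limits $y_\pm,\tilde y_\pm,y,\tilde y$ solve the untruncated equations and equal $1$ at $0$. They satisfy (\ref{bd}) and (\ref{ineq}), with $D$ defined as before.

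\emph{Step 2. Green's formula.} Let $Y$ solve (\ref{jost}) on $\R$ with right-hand side $G$, where $Y,G=O(e^{\nu z})$ at $+\infty$. Then also $Y'=O(e^{\nu z})$. For $z\geq0$, the function
\begin{equation}\label{form}
Y'(z)\tilde y(\tau-z)+Y(z)\tilde y'(\tau-z)-r\int_{z-\tau}^zq(s)Y(s)\tilde y(-s)\,ds
\end{equation}
has derivative $G(z)\tilde y(\tau-z)$. By (\ref{bd}) it tends to $0$ at $+\infty$. Therefore
\begin{equation}\label{green}
\B[Y,\tilde y]=-\int_0^{\infty}G(z)\tilde y(\tau-z)\,dz.
\end{equation}

\emph{Step 3. The signs of $D_\pm$.} For $r=-1$ the integral term of $\B$ is non-negative, so
$$
e^{k_0\tau}D_-\geq(k_0+\nu+\delta)\tilde y_-(\tau)\geq(k_0+\nu+\delta)e^{(\nu+\delta)\tau}>0.
$$
For $r=1$, formula (\ref{green}) gives $\B[\psi,\tilde y_+]=0$, because $\phi'$ is bounded. Hence
$$
e^{k_0\tau}D_+=(y_+'(0)-\psi'(0))\tilde y_+(\tau)+\int_{-\tau}^0q(s)(\psi(s)-y_+(s))\tilde y_+(-s)\,ds.
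$$
Here $\tilde y_+\geq1$ on $[0,\tau]$ and $y_+\leq\psi$. The Wronskian $y_+'\psi-y_+\psi'$ is non-negative and non-decreasing on $(-\infty,0]$. Thus $D_+\geq0$, and $D_+=0$ implies $y_+=\psi$ on $(-\infty,0]$.

\emph{Step 4. Eigenvalues.} Let $w$ be as in the theorem. By Lemma \ref{left}, the solutions of (\ref{jost}) on $(-\infty,0]$ which are $O(e^{\nu z})$ form a space of dimension at most one. So $Y=Y(0)y$ there, and $Y(0)\neq0$ by forward uniqueness. Now (\ref{green}) and (\ref{ineq}) give
$$
0=\Re D(r,k)\geq\alpha D_++(1-\alpha)D_-.
$$
By Step 3, $\alpha=1$ and $D_+=0$. The first equality forces $k=k_0$, that is, $\lambda=\omega=0$. The second shows that $\psi=O(e^{\nu z})$ at $-\infty$. Therefore $Y$ is a multiple of $\psi$, and $\phi$ is pushed or borderline.

\emph{Step 5. Simplicity.} Let $\phi$ be pushed and $\Psi=e^{-\mu z}\phi'$. A Jordan chain at $0$ is a solution $t\Psi(z)+V_1(z)$, with $V_1$ bounded, of the linearized equation
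\begin{equation}\label{lin}
V_t=\A V+b(z)V(t-h,z-\tau).
\end{equation}
If it exists, then for $\omega=0$ and small real $\lambda>0$ the function $\Psi+\lambda V_1$ solves (\ref{eigV}) with $\sup|F|=O(\lambda^2)$. Put $Y_\lambda=e^{\nu z}(\Psi+\lambda V_1)$. By (\ref{bd}) and (\ref{green}), $\B[Y_\lambda,\tilde y]=O(\lambda^2)$.

For these $\lambda$ the functions $y^n$ are positive on $(-\infty,0]$, so (\ref{int}) gives $y(-R)\geq e^{-kR}$. With $C_\lambda=Y_\lambda(-R)/y(-R)$, Lemma \ref{left} shows that $Y_\lambda-C_\lambda y=O(\lambda^2)$ in $C^1[-\tau,0]$. In particular $C_\lambda\to\phi'(0)\neq0$, and so $D(r,k)=O(\lambda^2)$. But (\ref{alpha}) and (\ref{ineq}) give
$$
D(r,k)\geq(1-\alpha)D_-\geq\tfrac12(1-e^{-\lambda h})D_-,
$$
a contradiction. \hfill$\square$

\section{Proof of Theorem \ref{main}}\label{S4}

The bounded solution $U$ of
$$
U_t=U_{zz}-cU_z-U+g(U(t-h,z-\tau))
$$
is constructed by the method of steps, and $0\leq U\leq g(\theta)$ by the maximum principle. Let $|a|\leq1/2$, with $a=0$ unless $\phi$ is pushed. Then $V=e^{-\mu z}(U-\phi(\cdot+a))$ satisfies
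\begin{equation}\label{nl}
V_t=\A V+B(t,z)V(t-h,z-\tau),
\end{equation}
where $e^{\mu\tau}B$ is the mean of $g'$ between $\phi(z-\tau+a)$ and $U(t-h,z-\tau)$. Since $B$ is bounded, $\|V(t)\|_\infty$ grows at most exponentially. Moreover,
\begin{equation}\label{Bb}
|B(t,z)-b(z+a)|\leq C\min\{1,\,e^{\mu z}\|V(t-h)\|_\infty\}.
\end{equation}

There is $\eps_1\in(0,1)$ such that, as long as $\|V(t)\|_\infty\leq\eps_1$,
\begin{equation}\label{wake}
U\geq\theta\ \mbox{ for }z\geq1,\qquad|B|\leq Le^{-\mu\tau}<d\ \mbox{ for }z\geq1+\tau.
\end{equation}
Indeed, $\phi>\theta$ on $[1/2,3/2+\tau]$, so $U\geq\theta$ on $[1,1+\tau]$ if $\eps_1$ is small. For $z>1+\tau$ we apply the maximum principle on successive time intervals of length $h$; by {\bf(I)}, the source $g(U(t-h,z-\tau))$ is at least $\theta$. The bound for $B$ follows.

Below, $R$ is enlarged as needed, $J=[-R-1,R+1]$, and $\chi:\R\to[0,1]$ is a smooth cutoff supported in $J$ and equal to $1$ on $[-R,R]$.

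\vspace{2mm}
\noindent{\bf Proof of part a).} All constants can be chosen uniformly in $|a|\leq1/2$. Since $b(-\infty)<d$, by (\ref{Bb}) and (\ref{wake}) we may assume that $|b|,|B|\leq d_0<d$ for $|z|\geq R$. Consider (\ref{lin}) or (\ref{nl}) with the coefficient multiplied by $1-\chi$. Its solutions are majorized by those of $n'(t)=-dn(t)+d_0n(t-h)$ and hence decay exponentially. Consequently, as long as $\|V\|_\infty\leq\eps_1$,
\begin{equation}\label{duh}
\|V(t)\|_\infty\leq Ce^{-\gamma t}\sup_{-h\leq s\leq0}\|V(s)\|_\infty+C\int_{-h}^te^{-\gamma(t-s)}\max_{J-\tau}|V(s)|\,ds.
\end{equation}

The semigroup generated by (\ref{lin}) on $X$ differs by compact operators from the decaying semigroup with coefficient $(1-\chi)b$. Indeed, the difference of the two solutions has zero initial data and a bounded source supported in $J$. For data in the unit ball and bounded times, these differences are therefore equicontinuous and uniformly small as $|z|\to\infty$. So the semigroup is quasi-compact.

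Such a semigroup is the sum of an exponentially decaying part and a finite-dimensional part, which corresponds to the eigenvalues with $\Re\lambda\geq0$ \cite[Theorem V.3.7]{EN}. By Theorem \ref{spec}, after decreasing $\gamma$, the solution $V^0$ of (\ref{lin}) with initial function $V_0$ satisfies
$$
\|V^0(t)-\beta\Psi\|_\infty\leq C\eps e^{-\gamma t},\qquad|\beta|\leq C\eps,
$$
where $\beta=0$ unless $\phi$ is pushed.

Fix $T>h$, take $a=0$, and let $\eps$ be small depending on $T$. On $[0,T]$ we have $\|V\|_\infty\leq C_T\eps$. By (\ref{Bb}), $V-V^0$ solves (\ref{lin}) with zero data and a source bounded by $C_T\eps^2e^{\mu z}$. Hence $|V-V^0|\leq C_T\eps^2e^{\mu z}$. In the pushed case $\phi',\phi''=O(e^{\mu z})$ on $\R$. So in all cases $\hat V=e^{-\mu z}(U-\phi(\cdot+\beta))$ has initial norm at most $C\eps$, and
$$
\max_{J-\tau}|\hat V(t)|\leq C\eps e^{-\gamma t}+C_T\eps^2,\qquad t\leq T.
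$$
Applying (\ref{duh}) to $\hat V$, we get
$$
\|\hat V(t)\|_\infty\leq C\eps(1+t)e^{-\gamma t}+C_T\eps^2,\qquad0\leq t\leq T,
$$
with $C$ independent of $T$. Choose first $T$ and then $\eps_0$ so that the right-hand side is at most $\eps/2$ on $[T-h,T]$.

By (\ref{wake}), the argument can be repeated from time $T$ with the translate $\phi(\cdot+\beta)$, and so on. After $n$ steps the distance to the current translate is at most $2^{-n}\eps$, and the next shift is at most $C2^{-n}\eps$. For small $\eps_0$ the accumulated shifts stay in $[-1/2,1/2]$ and converge geometrically. This proves a). \hfill$\square$

\vspace{2mm}
When $c=c_\#$ there is no spectral gap, and we replace exponential decay by integrability in time. Define
$$
\bar b(z)=(1-\chi(z))(d+e^{2\delta z})\ \mbox{ for }z\leq0,\qquad\bar b(z)=(1-\chi(z))Le^{-\mu\tau}\ \mbox{ for }z\geq0.
$$
For large $R$ and $\|V\|_\infty\leq\eps_1$, both $(1-\chi)|b|$ and $(1-\chi)|B|$ are at most $\bar b$. Solutions of the equations with these coefficients are thus majorized by solutions of
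\begin{equation}\label{maj}
Z_t=\A Z+\bar b(z)Z(t-h,z-\tau),
\end{equation}
and the same holds in the presence of sources. Let $P$ and $P_0$ be the solutions of (\ref{maj}) which vanish for $t<0$ and equal $e^{\delta z}$ and $\chi$, respectively, at $t=0$. Clearly $0\leq P_0\leq CP$.

\begin{lemma}\label{crit}
Let $c=c_\#$ and let $R$ be large. Then, for every compact $K\subset\R$,
$$
\sup_{z\in\R}\int_0^\infty P_0(t,z)\,dt<\infty,\qquad\int_0^\infty\max_{z\in K}P(t,z)\,dt<\infty.
$$
A solution of (\ref{maj}) with initial function $Z_0\in X$ satisfies $|Z|\leq2\|Z_0\|$. If $Z_0\to0$ as $z\to-\infty$, then $Z\to0$ locally uniformly as $t\to\infty$.
\end{lemma}
\begin{proof}
Write $\mathcal M\eta=\A\eta+\bar b\,\eta(\cdot-\tau)$. Fix a smooth $\vartheta\geq0$ equal to $e^{\delta z}$ for $z\leq0$ and constant for $z\geq1$, and put $\eta=1-\eps_2\vartheta$. For some $c_0>0$,
$$
\mathcal M\eta\leq-c_0\eps_2e^{\delta z}+e^{2\delta z}{\bf1}_{\{z<-R\}}\ \ (z\leq0),\qquad\mathcal M\eta\leq-d+Le^{-\mu\tau}+C\eps_2\ \ (z\geq0).
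$$
Choosing $\eps_2$ small and then $R$ large, we get $1/2\leq\eta\leq1$ and $\mathcal M\eta\leq-c_1\min\{1,e^{\delta z}\}$ with $c_1>0$. Comparison with $\eta$ gives $|Z|\leq2\|Z_0\|$. It also gives $\int_0^tP_0\,ds\leq C\eta$, since this integral solves (\ref{maj}) with source $\chi$ and zero data.

Since $\Lambda(\mu+\delta)>L$, a suitable combination $\zeta=C_1\eta+C_2e^{\delta z}$ with $C_1,C_2\geq1$ satisfies $\mathcal M\zeta\leq-e^{\delta z}$ on $\R$. Hence $P\leq\zeta$ and $\int_0^\infty P\,dt\leq\zeta$. Let $\Gamma(t,z-z')$ be the Gaussian kernel of $e^{t\A}$. As $\Lambda(\mu)$ and $\Lambda(\mu+\delta)$ are positive,
$$
\int_0^\infty\!\!\int_\R\max_{z\in K}\Gamma(t,z-z')\,(1+e^{\delta z'})\,dz'\,dt<\infty.
$$
Integrating Duhamel's formula for $P$ in time, we find that $\max_KP$ is integrable. By parabolic regularity it is uniformly continuous for $t\geq1$, so it tends to $0$.

Finally, if $Z_0\to0$ at $-\infty$, then for each $\eps'>0$ we have $|Z_0|\leq\eps'+C_{\eps'}e^{\delta z}$. Therefore $|Z(t)|\leq2\eps'+C'_{\eps'}\big(P(t)+\int_{t-h}^tP\,ds\big)$, and the last assertion follows. \hfill$\square$
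\end{proof}

\noindent{\bf Proof of part b).} Let $S(t)v$ be the solution of (\ref{lin}) with coefficient $(1-\chi)b$ which vanishes for $t<0$ and equals $v$ at $t=0$. Define operators on $C(J)$ by
$$
\mathcal G(t)v=\big(S(t-h)[\chi bv]\big)(\cdot-\tau)\big|_J.
$$
They vanish for $t<h$, and they are compact and norm continuous for $t>h$. By Lemma \ref{crit}, $\|\mathcal G\|\in L^1(\R_+)$.

Suppose that the Laplace transform $\hat{\mathcal G}(\lambda)$, $\Re\lambda\geq0$, has a fixed point $v$. Then $e^{-\lambda h}\int_0^\infty e^{-\lambda t}S(t)[\chi bv]\,dt$ is bounded by Lemma \ref{crit}, and its shift by $\tau$ equals $v$ on $J$. So it solves (\ref{eigV}) with $F=0$, $\omega=0$, and Theorem \ref{spec} gives $v=0$. By compactness, $I-\hat{\mathcal G}(\lambda)$ is invertible for all $\Re\lambda\geq0$.

The operator-valued Paley-Wiener theorem \cite[Theorem 0.7]{Pr} states that an integrable kernel with this property has an integrable resolvent kernel. Thus a solution of $W=f+\mathcal G*W$ satisfies
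\begin{equation}\label{pw}
\sup_{[0,t]}\|W\|\leq C\sup_{[0,t]}\|f\|,\qquad\limsup_{t\to\infty}\|W\|\leq C\limsup_{t\to\infty}\|f\|.
\end{equation}

Now let $V$ solve (\ref{nl}) with $a=0$, and put
$$
W(t)=V(t,\cdot-\tau)|_J,\qquad M(t)=\sup_{s\leq t}\|V(s)\|_\infty,\qquad N(t)=\sup_ze^{-\delta|z|/2}|V(t,z)|.
$$
We work on an interval where $M\leq\eps_1$. Regard (\ref{nl}) as (\ref{lin}) with the source $F=(B-b)V(t-h,\cdot-\tau)$. By (\ref{Bb}),
$$
|F(t,z)|\leq CM(t)^{p}N(t-h)e^{\delta z},\qquad p=\delta/(2\mu).
$$
Duhamel's formula for $S$ gives $W=f+\mathcal G*W$, where $f$ collects the contributions of $V_0$ and $F$. The contribution of $F$ is majorized by the convolution of $P$ with $CM^pN(\cdot-h)$. So Lemma \ref{crit} and (\ref{pw}) yield $\sup\|W\|\leq C(\eps+M^{1+p})$.

On the other hand, split $B=(1-\chi)B+\chi B$ in (\ref{nl}) and treat the second part as a source. The bound for $P_0$ gives $M\leq C(\eps+\sup\|W\|)$. Hence $M\leq C(\eps+M^{1+p})$. By continuity, $M\leq C\eps$ for all times if $\eps_0$ is small.

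If $V_0\to0$ at $-\infty$, the contributions of $V_0$ tend to zero locally uniformly. Since $V$ is bounded, the same two representations give
$$
\limsup_{t\to\infty}N\leq C\limsup_{t\to\infty}\|W\|\leq C\eps^{p}\limsup_{t\to\infty}N.
$$
So $N\to0$ if $\eps_0$ is small. Together with $|U-\phi|\leq C\eps e^{\mu z}$, this proves b). \hfill$\square$

\vspace{2mm}
\noindent{\bf Proof of part c).} Let $H$ be the closed interval between the lower and upper limits of $U$ as $\min\{t,z\}\to+\infty$. By (\ref{wake}), $H\subset[\theta,g(\theta)]$. Up to an error $O(e^{-t})$, Duhamel's formula expresses $U$ as an average of $g(U)$ against a fixed probability kernel. Hence $H\subset g(H)$, and so $H\subset g^n([\theta,g(\theta)])$ for every $n$. The endpoints $g^n(\theta)$, $g^{n+1}(\theta)$ of this interval tend to $\kappa$, so $H=\{\kappa\}$. The same argument gives $\phi(+\infty)=\kappa$. Combined with the convergence on left half-lines, this proves c). \hfill$\square$

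\section{Proof of Theorem \ref{inst}}\label{S5}

We prescribe the profile and recover $g$ from (\ref{prof}). The shift $\tau$ stays fixed, while $c\to0$ and $h=\tau/c\to\infty$.

\emph{Step 1. The equation.} We may assume $\delta<1$. Put $\ell=1+\delta/2$ and $\Lambda_0(n)=(1-n^2)e^{n\tau}$. Fix $\tau>0$ so small that $\max\Lambda_0<\ell$, $\Lambda_0(-2)<-\ell$, and $\Lambda_0$ increases on $[-2,0]$. Choose $-2<n_1<n_2<-1$ and $n_0\in(0,1)$ with
$$
\Lambda_0(n_1)=-\ell,\qquad\Lambda_0(n_2)=-1/4,\qquad\Lambda_0(n_0)>1,\qquad\Lambda_0'(n_0)<0.
$$
Since $\Lambda_0$ is log-concave on $(-1,1)$, the function $(\Lambda_0(n)-1)/n$ is positive on $[n_1,n_0]$; its value at $0$ is $\tau$.

Take a smooth $\mathcal N:\R\to[n_1,n_0]$ equal to $n_0$ on $(-\infty,0]$, to $n_1$ on $[1,2]$ and to $n_2$ on $[3,\infty)$, with $\mathcal N'<0$ on $(0,1)$. For small $\eps>0$ set
$$
n(z)=\mathcal N(\eps z),\qquad\phi(z)=\int_{-\infty}^z\exp\Big(\int_0^sn\Big)ds,\qquad\kappa=\phi(+\infty)<\infty.
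$$
For small $c\geq0$, define $g$ on $(0,\kappa)$ by $g(\phi(z-\tau))=(\phi+c\phi'-\phi'')(z)$. This function is smooth. It is affine near $0$ and near $\kappa$, and these are fixed points. Uniformly in $z$,
\begin{align*}
g'(\phi(z-\tau))&=(1+cn-n^2-n')\exp\int_{z-\tau}^zn=\Lambda_0(n(z))+O(\eps+c),\\
\frac{g(\phi(z-\tau))-\phi(z-\tau)}{\phi'(z)}&=\int_0^\tau e^{-\int_{z-s}^zn}ds+c-n=e^{-n\tau}\frac{\Lambda_0(n)-1}{n}+O(\eps+c).
\end{align*}
For small $\eps,c$ it follows that $g'\geq-1-\delta$, $-1/3<g'(\kappa)<0$, and $g(u)>u$ on $(0,\kappa)$. The function $1-\mathcal N^2$ has a single zero, which is simple. The same is then true of $1+c\mathcal N-\mathcal N^2-\eps\mathcal N'$, so $g'$ vanishes at exactly one point $\theta$ and changes sign there.

Extend $g$ smoothly beyond $\kappa$ as a positive function with $-1/3<g'<0$. Then {\bf(UM)} holds. Also $|g(g(u))-\kappa|\leq\frac23|u-\kappa|$ on $[\theta,\kappa]$, which gives {\bf(I)} and {\bf(GA)}. For $c>0$ and $h=\tau/c$, the function $\phi$ is an increasing wavefront. Since $g'(0)=\Lambda(n_0)$ and $\Lambda'(n_0)<0$, we have $n_0=\mu_1>\mu_2$, and the front is pushed.

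\emph{Step 2. The Evans function.} Translate $\phi$ so that, for $c=0$, $g'(\phi)$ changes sign at $0$. Define $q,\tilde q$ as in Section \ref{S3}. They are constant outside a compact interval independent of $c$. Choose $\nu_-\in(0,n_0)$ with $\Lambda_0(\nu_-)>\Lambda_0(n_0)$, and $\nu_+\in(-1,0)$ with $\Lambda_0(\nu_+)>1/4$. By Rouch\'e's theorem, for $|r|\leq1$ and $(c,k)$ near $(0,1)$ the equation
$$
\xi^2-k^2+rq(\pm\infty)e^{-\xi\tau}=0
$$
has exactly one root $\xi_\pm$ with $\Re\xi\geq\nu_\pm$, and this root is simple.

Let $y$ solve (\ref{jost}) on $\R$ with $y=e^{\xi_-z}$ near $-\infty$. Let $\tilde y$ solve (\ref{adj}) with $\tilde y=e^{\xi_+z}$ near $-\infty$. Then $\mathcal E(r,k,c)=\B[y,\tilde y]$ is continuous, and analytic in $(r,k)$. For $Y=y$ the expression (\ref{form}) is constant. For large $z$ it is a non-zero multiple of the coefficient of $e^{\xi_+z}$ in the spectral decomposition of $y$ \cite[Chapter 7]{HVL}. Consequently,
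\begin{equation}\label{dec}
\mathcal E(r,k,c)=0\quad\Longrightarrow\quad y(z)=O(e^{\nu_+z}),\quad z\to+\infty.
\end{equation}

\emph{Step 3. A zero for $c=0$.} Let $c=0$, $k=1$ and $r\in[-1,0]$. Then $\xi_\pm$ are real, $\xi_+\leq1\leq\xi_-$, and $y,y'>0$ on $(-\infty,0]$. Also $\tilde y''\leq\tilde y$ wherever $\tilde y(z-\tau)\geq0$. In particular, the first zero of $\tilde y$, if any, is simple.

We claim that for $r=-1$ and small $\eps$ the function $\tilde y$ has a zero in $(-\infty,0)$. Otherwise $\tilde y''\leq\tilde y$ implies that $\rho=\tilde y'/\tilde y$ lies in $[-\coth1,1]$ on $(-\infty,-1]$. This half-line contains an interval of length $1/\eps-\tau$ on which $\tilde q(z-\tau)=\ell$, and there
$$
\rho'+\rho^2-1+\ell\exp\Big(-\int_{z-\tau}^z\rho\Big)=0.
$$
Average over this interval and let $\bar\rho$ be the mean of $\rho$. Jensen's inequality gives $\bar\rho^2-1+\ell e^{-\tau\bar\rho}\leq C\eps$. But the left-hand side has a positive minimum over $\bar\rho\in\R$, since $\ell>\max\Lambda_0$. This proves the claim, and we now fix such an $\eps$.

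For $r=0$ we have $y=\tilde y=e^z$ and $\mathcal E=2e^\tau>0$. Decrease $r$ until $\tilde y$ first acquires a zero in $(-\infty,0]$. Simple zeros persist under perturbation, so this happens at some $r_1\in(-1,0)$, and the zero is $z=0$. For $r=r_1$ we thus have $\tilde y(0)=0>\tilde y'(0)$ and $\tilde y''\leq\tilde y$ on $[0,\tau]$. Hence $\tilde y,\tilde y'<0$ on $(0,\tau]$, and the definition of $\B$ shows that $\mathcal E(r_1,1,0)<0$. Therefore $\mathcal E(-e^{-\sigma_0},1,0)=0$ for some $\sigma_0>0$.

\emph{Step 4. Large delay.} We use the usual scaling of eigenvalues for large delay, cf.\ \cite{LWY}, and put $\lambda=(\sigma+i\pi)/h$, $c=\tau/h$. As $h\to\infty$,
$$
\mathcal E\Big(e^{-\lambda h},\sqrt{1+c^2/4+\lambda},\,c\Big)\to\mathcal E(-e^{-\sigma},1,0)
$$
locally uniformly in $\Re\sigma>0$. The limit is analytic, vanishes at $\sigma_0$, and is not identically zero. By Hurwitz's theorem, for all large $h$ the left-hand side vanishes at some $\lambda=(\sigma_0+i\pi+o(1))/h$. Then $\Re\lambda>0$, and $w=e^{cz/2}y$ solves (\ref{eig}) with $\omega=0$. For large $h$ it decays exponentially at $+\infty$ by (\ref{dec}). It is $O(e^{\mu_1z})$ at $-\infty$ because $\Re\xi_-\geq1-o(1)>n_0=\mu_1$. \hfill$\square$

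\begin{remark}
If $n_1$ is replaced by $n_2$ in Step 1, we obtain equations with $g'>-1$, arbitrarily large delay and a pushed wavefront. By Theorem \ref{main}, these fronts are asymptotically stable.
\end{remark}

Several questions remain open. Theorem \ref{main} is local, and we do not know whether under {\bf(I)} and {\bf(S)} a pushed front attracts all steep initial data. Nonlinear stability of borderline waves is not proved here. The examples of Theorem \ref{inst} have $g'(0)$ close to $1$, and for large $g'(0)$ steeper slopes may be admissible. Finally, the unstable eigenvalue has imaginary part close to $\pi/h$, which suggests that the invasion then proceeds by a front pulsating with period close to $2h$.

\begin{thebibliography}{99}
\bibitem{CMYZ} I-L. Chern, M. Mei, X. Yang, Q. Zhang, Stability of non-monotone critical traveling waves for reaction-diffusion equations with time-delay, J. Differential Equations 259 (2015).
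\bibitem{EN} K.-J. Engel, R. Nagel, One-Parameter Semigroups for Linear Evolution Equations, Springer, 2000.
\bibitem{HVL} J.K. Hale, S.M. Verduyn Lunel, Introduction to Functional Differential Equations, Springer, 1993.
\bibitem{HKNT} K. Has\'ik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a, S. Trofimchuk, On pushed wavefronts of monostable equation with unimodal delayed reaction, Discrete Contin. Dyn. Syst. 41 (2021); arXiv:2010.06058.
\bibitem{IGT} A. Ivanov, C. Gomez, S. Trofimchuk, On the existence of non-monotone non-oscillating wavefronts, J. Math. Anal. Appl. 419 (2014); arXiv:1310.5995.
\bibitem{LWY} M. Lichtner, M. Wolfrum, S. Yanchuk, The spectrum of delay differential equations with large delay, SIAM J. Math. Anal. 43 (2011).
\bibitem{LLLM} C.-K. Lin, C.-T. Lin, Y. Lin, M. Mei, Exponential stability of nonmonotone traveling waves for Nicholson's blowflies equation, SIAM J. Math. Anal. 46 (2014).
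\bibitem{MOZ} M. Mei, C. Ou, X.-Q. Zhao, Global stability of monostable traveling waves for nonlocal time-delayed reaction-diffusion equations, SIAM J. Math. Anal. 42 (2010).
\bibitem{Pr} J. Pr\"uss, Evolutionary Integral Equations and Applications, Birkh\"auser, 1993.
\bibitem{RW} G. R\"ost, J. Wu, Domain-decomposition method for the global dynamics of delay differential equations with unimodal feedback, Proc. R. Soc. A 463 (2007).
\bibitem{Sat} D.H. Sattinger, On the stability of waves of nonlinear parabolic systems, Adv. Math. 22 (1976).
\bibitem{Sch} K. Schaaf, Asymptotic behavior and traveling wave solutions for parabolic functional differential equations, Trans. Amer. Math. Soc. 302 (1987).
\bibitem{Sol} A. Solar, Stability of semi-wavefronts for delayed reaction-diffusion equations, NoDEA 26 (2019); arXiv:1704.03011.
\bibitem{ST15} A. Solar, S. Trofimchuk, Asymptotic convergence to pushed wavefronts in a monostable equation with delayed reaction, Nonlinearity 28 (2015); arXiv:1408.3344.
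\bibitem{ST16} A. Solar, S. Trofimchuk, Speed selection and stability of wavefronts for delayed monostable reaction-diffusion equations, J. Dynam. Differential Equations 28 (2016); arXiv:1412.3129.
\bibitem{ST22} A. Solar, S. Trofimchuk, Wavefront's stability with asymptotic phase in the delayed monostable equations, Proc. Amer. Math. Soc. 150 (2022); arXiv:2107.11938.
\bibitem{TPT} E. Trofimchuk, M. Pinto, S. Trofimchuk, Pushed traveling fronts in monostable equations with monotone delayed reaction, Discrete Contin. Dyn. Syst. 33 (2013); arXiv:1111.5161.
\bibitem{TTT} E. Trofimchuk, V. Tkachenko, S. Trofimchuk, Slowly oscillating wave solutions of a single species reaction-diffusion equation with delay, J. Differential Equations 245 (2008).
\bibitem{WNH} S.-L. Wu, T.-C. Niu, C.-H. Hsu, Global asymptotic stability of pushed traveling fronts for monostable delayed reaction-diffusion equations, Discrete Contin. Dyn. Syst. 37 (2017).
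\end{thebibliography}

\end{document}
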